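# A Short Proof of the High-SNR Asymptotics of Mutual Information for Discrete Constellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarado, Brännström, Agrell, and Koch determined exactly how fast the mutual information of a finite constellation on the Gaussian channel approaches the input entropy as the signal-to-noise ratio (SNR) grows. A short, direct proof of their theorem is given for arbitrary constellations and input distributions. The conditional entropy is enclosed between two sums over pairs of points, and monotone convergence shows that the two sums have the same asymptote. No result from estimation theory is used. The same argument gives their asymptotes for the minimum mean-square error, the symbol-error probability, and bit-interleaved coded modulation, and it extends to any dimension.

## I. Introduction

The subject of this paper is the real additive white Gaussian noise channel

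$$
Y=\sqrt{\rho}\,X+Z \tag{1}
$$

in which $\rho>0$, the input $X$ takes finitely many values, and $Z$ is a standard Gaussian variable independent of $X$. As $\rho\to\infty$, the mutual information (MI) $I(X;Y)$ approaches $H(X)$. The question is how fast the gap $H(X|Y)$ closes.

High-SNR bounds on the MI and the minimum mean-square error (MMSE) were given in [2], [3]. The exact asymptote is the main result of Alvarado, Brännström, Agrell, and Koch [1, Theorem 1]. Their proof first finds the asymptote of the MMSE by analyzing the conditional mean estimator. It then passes to the MI through the MI–MMSE relationship [4] and L'Hôpital's rule. The companion result on the symbol-error probability (SEP) was later extended to multidimensional constellations [5]. More recently, Girish, Shamai, and Telatar [6, Lemma 1] found the decay exponent of $H(X|Y)$ for every discrete input of finite entropy, but their bounds do not determine the prefactor. We know of no earlier proof of the general exact asymptote other than that of [1].

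In this paper, we prove the theorem of [1] directly from Bayes' rule. The simplification comes from reducing to pairs of points *before* taking any limit. For a single pair, the normalized integrand increases with the SNR, so no estimate is needed to pass to the limit.

The ingredients have precedents. Our upper bound is the elementary inequality that Titsias [7] calls the one-vs-each bound. Keeping one competing point inside the logarithm gives the lower bound in [6]. Splitting the noise by its sign and rescaling around the midpoint of two neighbors are both used for the MMSE in [1, App. B]. The plan of matching a union bound with a nearest-neighbor lower bound is familiar from the analysis of error probabilities; see, e.g., [5]. Our contribution is to show that pairwise bounds on the entropy itself already give the exact constant.

Sec. II fixes the notation and the model. Sec. III states and discusses the asymptotic results, Sec. IV treats bit-interleaved coded modulation (BICM), and Sec. V concludes. The whole proof of the main theorem is in Appendix A.

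## II. Preliminaries

### A. Notation Convention

Logarithms are to base $e$. We write $\mathbb E$ for expectation, $\mathbf 1_{\mathcal E}$ for the indicator of an event $\mathcal E$, and $Q(x)\triangleq\Pr\{Z>x\}$. Empty sums are zero.

### B. Model

The input takes $M\ge2$ distinct real values $x_1,\dots,x_M$ with positive probabilities $p_1,\dots,p_M$. These are arbitrary and stay fixed as $\rho$ varies. Put

$$
d_{ij}\triangleq|x_i-x_j|,\qquad d\triangleq\min_{i\ne j}d_{ij},\qquad \mathcal N_i\triangleq\{j:d_{ij}=d\}.
$$

The set $\mathcal N_i$ may be empty. The results are expressed through

$$
B\triangleq\sum_{i=1}^M\sum_{j\in\mathcal N_i}\sqrt{p_ip_j},
\qquad
q(\rho)\triangleq Q\!\left(\frac{\sqrt\rho\,d}{2}\right). \tag{2}
$$

The MMSE is $\operatorname{mmse}(\rho)\triangleq\mathbb E[(X-\mathbb E[X|Y])^2]$. The SEP, denoted by $\operatorname{sep}(\rho)$, is the error probability of the maximum a posteriori decision on $X$ given $Y$.

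## III. High-SNR Asymptotics

### A. Asymptotics of the MI, MMSE, and SEP

We begin with the main theorem.

**Theorem 1** ([1, Theorem 1]). *Every constellation and input distribution satisfy*

$$
\lim_{\rho\to\infty}\frac{H(X)-I(X;Y)}{Q(\sqrt\rho\,d/2)}=\pi B. \tag{3}
$$

*Proof:* Given in Appendix A. ∎

The next two results are by-products and play no part in the proof of Theorem 1.

**Theorem 2** ([1, Theorem 2]). *Every constellation and input distribution satisfy*

$$
\lim_{\rho\to\infty}\frac{\operatorname{mmse}(\rho)}{Q(\sqrt\rho\,d/2)}=\frac{\pi d^2}{4}B. \tag{4}
$$

*Proof:* Given in Appendix B. ∎

**Theorem 3** ([1, Theorem 3]). *Every constellation and input distribution satisfy*

$$
\lim_{\rho\to\infty}\frac{\operatorname{sep}(\rho)}{Q(\sqrt\rho\,d/2)}=B. \tag{5}
$$

*Proof:* Given in Appendix B. ∎

**Remark 1.** The proofs use the geometry of the line only to make certain events disjoint. Replacing half-lines by cones proves Theorems 1–3 for every finite constellation in $\mathbb R^n$ (Appendix D). Product constellations are covered by [1, Remark 1], and the general multidimensional SEP by [5].

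### B. Discussion and Examples

The proof of (3) in [1] integrates a squared ratio of two $M$-term sums of exponentials. Taking the limit under that integral requires a separate lemma that constructs a dominating function. The result must then be transferred from the MMSE to the MI.

Appendix A dispenses with the conditional mean, the dominating function, the MI–MMSE relationship, and L'Hôpital's rule. It consists of one two-sided inequality, a monotone limit of a rescaled Gaussian density, and an elementary antiderivative.

The proof also explains why (3)–(5) share the factor $B$. In each case, an ordered pair of points incurs a cost $g(t)$, where $t$ is the posterior odds of the wrong point against the transmitted one. A pair at distance $d$ contributes $\sqrt{p_ip_j}\int_0^\infty g(s^{-2})\,\mathrm ds$ to the limit, and other pairs contribute nothing. Table I lists the costs.

**Table I.** Pairwise costs and their constants.

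| Quantity | Cost $g(t)$ at distance $d$ | $\int_0^\infty g(s^{-2})\,\mathrm ds$ |
|---|---|---|
| Conditional entropy | $\log(1+t)$ | $\pi$ |
| MMSE | $\frac{d^2}{2}\cdot\frac{t}{1+t}$ | $\pi d^2/4$ |
| SEP | $\mathbf 1_{\{t>1\}}$ | $1$ |

**Example 1.** Let $X$ be uniform on $\{-1,0,1\}$, and suppose that $0$ is sent. The posterior odds of $\pm1$ against $0$ are $L_\pm=e^{\pm\sqrt\rho Z-\rho/2}$. The inequality used in Appendix A becomes

$$
\log\bigl(1+\max(L_+,L_-)\bigr)\le\log(1+L_++L_-)\le\log(1+L_+)+\log(1+L_-).
$$

Since $L_+L_-=e^{-\rho}$, the two neighbors are never both plausible at high SNR, which is why these bounds lose so little. Here $B=4/3$, and $H(X|Y)$ is asymptotic to $\frac{4\pi}{3}Q(\sqrt\rho/2)$.

## IV. Application: Binary Labelings for BICM

Let $M=2^m$, and give the points distinct $m$-bit labels. As in [1], assume that the bits $C_1,\dots,C_m$ of the transmitted label are independent. The BICM generalized mutual information is $I^{\mathrm{bicm}}(\rho)\triangleq\sum_k I(C_k;Y)$. Let $h_{ij}$ be the Hamming distance between the labels of $x_i$ and $x_j$, and put

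$$
D\triangleq\sum_{i=1}^M\sum_{j\in\mathcal N_i}h_{ij}\sqrt{p_ip_j}. \tag{6}
$$

**Theorem 4** ([1, Sec. IV-C]). *Under these assumptions,*

$$
\lim_{\rho\to\infty}\frac{H(X)-I^{\mathrm{bicm}}(\rho)}{Q(\sqrt\rho\,d/2)}=\pi D. \tag{7}
$$

*Proof:* Given in Appendix C. ∎

We have $D\ge B$, with equality exactly when $h_{ij}=1$ for all pairs at distance $d$, that is, when the labeling is a Gray code. This recovers the high-SNR optimality of Gray codes established in [1].

## V. Conclusions

The exact high-SNR behavior of the MI of a finite constellation follows from a pairwise inequality and monotone convergence. Changing the pairwise cost gives the MMSE and the SEP, and restricting the set of pairs gives the result for BICM.

## Appendix A: Proof of Theorem 1

When $x_i$ is sent, $Y=\sqrt\rho\,x_i+Z$, and the posterior odds of $x_j$ against $x_i$ are

$$
L_{ij}\triangleq\frac{p_j}{p_i}\exp\Bigl(\sqrt\rho\,(x_j-x_i)Z-\tfrac12\rho\,d_{ij}^2\Bigr). \tag{8}
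$$

The posterior probability of $x_i$ is therefore $1/(1+S_i)$, where $S_i\triangleq\sum_{j\ne i}L_{ij}$. Hence

$$
H(X)-I(X;Y)=H(X|Y)=\sum_i p_i\,\mathbb E[\log(1+S_i)]. \tag{9}
$$

Let $\mathcal E_{ij}\triangleq\{(x_j-x_i)Z>0\}$ be the event that the noise points toward $x_j$. Then

$$
\sum_{j\in\mathcal N_i}\mathbf 1_{\mathcal E_{ij}}\log(1+L_{ij})
\;\le\;\log(1+S_i)\;\le\;
\sum_{j\ne i}\log(1+L_{ij}). \tag{10}
$$

For the left inequality, note that at most one point on each side of $x_i$ lies at distance $d$. The events $\mathcal E_{ij}$, $j\in\mathcal N_i$, are thus disjoint, so at most one term is nonzero, and in that term $L_{ij}\le S_i$. The right inequality is $1+\sum_{j\ne i}L_{ij}\le\prod_{j\ne i}(1+L_{ij})$.

The following lemma evaluates both sides of (10).

**Lemma 5.** *Let $g\ge0$ be measurable, with $K_g\triangleq\int_0^\infty g(s^{-2})\,\mathrm ds<\infty$. For $i\ne j$,*

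$$
\lim_{\rho\to\infty}\frac{p_i\,\mathbb E[g(L_{ij})]}{q(\rho)}
=\lim_{\rho\to\infty}\frac{p_i\,\mathbb E[\mathbf 1_{\mathcal E_{ij}}\,g(L_{ij})]}{q(\rho)}
=\begin{cases}K_g\sqrt{p_ip_j},& j\in\mathcal N_i,\\[2pt] 0,& j\notin\mathcal N_i.\end{cases} \tag{11}
$$

*Proof:* Put $a=\sqrt\rho\,d_{ij}$ and $c=p_j/p_i$. By (8), $L_{ij}=ce^U$ and $\mathcal E_{ij}=\{U>-a^2/2\}$, where $U$ is Gaussian with mean $-a^2/2$ and variance $a^2$. Expanding the square in its exponent, we write the density of $U$ as

$$
\kappa(a)\cdot\tfrac12e^{-u/2}\cdot e^{-u^2/(2a^2)},
\qquad
\kappa(a)\triangleq\frac{2e^{-a^2/8}}{a\sqrt{2\pi}}. \tag{12}
$$

As $a\to\infty$, both $e^{-u^2/(2a^2)}$ and $\mathbf 1_{\{u>-a^2/2\}}$ increase to $1$ for every $u$. By monotone convergence, each of the two expectations in (11), divided by $\kappa(a)$, tends to

$$
\int_{-\infty}^{\infty}g(ce^u)\,\tfrac12e^{-u/2}\,\mathrm du=\sqrt c\,K_g, \tag{13}
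$$

where we substituted $s=(ce^u)^{-1/2}$. In the same way,

$$
\frac{Q(a/2)}{\kappa(a)}=\frac{\Pr\{U>0\}}{\kappa(a)}\longrightarrow\int_0^\infty\tfrac12e^{-u/2}\,\mathrm du=1,
$$

so $q(\rho)$ may be replaced by $\kappa(\sqrt\rho\,d)$ in (11). The ratio $\kappa(\sqrt\rho\,d_{ij})/\kappa(\sqrt\rho\,d)$ equals $1$ if $d_{ij}=d$ and tends to $0$ if $d_{ij}>d$. Since $p_i\sqrt c=\sqrt{p_ip_j}$, the lemma follows. ∎

Take $g(t)=\log(1+t)$, for which

$$
K_g=\Bigl[s\log(1+s^{-2})+2\arctan s\Bigr]_0^\infty=\pi.
$$

Multiply (10) by $p_i/q(\rho)$, take expectations, and sum over $i$. By (9), the middle term becomes $H(X|Y)/q(\rho)$. By Lemma 5, both outer terms tend to $\pi B$. This establishes (3). ∎

## Appendix B: Proofs of Theorems 2 and 3

*MMSE.* Let $X'$ be drawn from the posterior of $X$ given $Y$, conditionally independently of $X$. A variance is half the mean squared difference of two independent copies, so

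$$
\operatorname{mmse}(\rho)=\tfrac12\mathbb E[(X-X')^2]
=\tfrac12\sum_ip_i\,\mathbb E\Biggl[\sum_{j\ne i}\frac{d_{ij}^2L_{ij}}{1+S_i}\Biggr].
$$

Take the increasing function $g(t)=t/(1+t)$, for which $K_g=\int_0^\infty(1+s^2)^{-1}\,\mathrm ds=\pi/2$. Disjointness of the events $\mathcal E_{ij}$, $j\in\mathcal N_i$, together with $d_{ij}\ge d$ and $S_i\ge L_{ij}$, gives

$$
d^2\sum_{j\in\mathcal N_i}\mathbf 1_{\mathcal E_{ij}}\,g(L_{ij})
\le d^2g(S_i)
\le\sum_{j\ne i}\frac{d_{ij}^2L_{ij}}{1+S_i}
\le\sum_{j\ne i}d_{ij}^2\,g(L_{ij}).
$$

Applying Lemma 5 to the outer sums shows that $\operatorname{mmse}(\rho)/q(\rho)\to\frac12\cdot d^2\cdot\frac\pi2\cdot B$, which is (4). ∎

*SEP.* Ties have probability zero. Apart from them, the decision is wrong when $x_i$ is sent exactly if $L_{ij}>1$ for some $j\ne i$. Take $g(t)=\mathbf 1_{\{t>1\}}$, for which $K_g=1$. The indicator of an error lies between $\sum_{j\in\mathcal N_i}\mathbf 1_{\mathcal E_{ij}}\,g(L_{ij})$ and $\sum_{j\ne i}g(L_{ij})$, so Lemma 5 gives (5). ∎

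## Appendix C: Proof of Theorem 4

Independence of the bits gives $H(X)-I^{\mathrm{bicm}}(\rho)=\sum_kH(C_k|Y)$. Let $\mathcal J_{ik}$ be the set of $j\ne i$ such that the labels of $x_i$ and $x_j$ agree in position $k$. When $x_i$ is sent, the posterior probability of the transmitted value of $C_k$ is $(1+\sum_{j\in\mathcal J_{ik}}L_{ij})/(1+S_i)$. Thus

$$
H(C_k|Y)=H(X|Y)-\sum_ip_i\,\mathbb E\Biggl[\log\Biggl(1+\sum_{j\in\mathcal J_{ik}}L_{ij}\Biggr)\Biggr].
$$

Inequality (10) remains true when all its sums, including $S_i$, are restricted to $j\in\mathcal J_{ik}$. Lemma 5 and Theorem 1 therefore yield

$$
\lim_{\rho\to\infty}\frac{H(C_k|Y)}{q(\rho)}=\pi\sum_i\sum_{j\in\mathcal N_i\setminus\mathcal J_{ik}}\sqrt{p_ip_j}.
$$

Summing over $k$ counts each pair $(i,j)$ with $j\in\mathcal N_i$ exactly $h_{ij}$ times, which gives (7). ∎

## Appendix D: Proof of Remark 1

Let the points lie in $\mathbb R^n$, let $Z$ be a standard Gaussian vector, and put $d_{ij}=\|x_i-x_j\|$. For a pair $i\ne j$, write

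$$
Z=T\,\frac{x_j-x_i}{d_{ij}}+V,\qquad V\perp x_j-x_i.
$$

Then $T$ is standard Gaussian and independent of $V$. In the notation of Lemma 5, $L_{ij}=ce^U$ with $U=aT-a^2/2$, so (12) is unchanged.

Redefine $\mathcal E_{ij}\triangleq\{T>\sqrt3\,\|V\|\}$. This is the event that $Z$ makes an angle smaller than $30^\circ$ with $x_j-x_i$. Two points at distance $d$ from $x_i$ are at least $d$ apart, so they subtend an angle of at least $60^\circ$ at $x_i$. Hence the events $\mathcal E_{ij}$, $j\in\mathcal N_i$, are again disjoint.

In the proof of Lemma 5, the factor $\mathbf 1_{\{u>-a^2/2\}}$ becomes

$$
\Pr\{\mathcal E_{ij}\mid U=u\}=\Pr\bigl\{\sqrt3\,\|V\|<a/2+u/a\bigr\},
$$

which lies in $[0,1]$ and tends to $1$ for every $u$. The limit (13) now follows from dominated convergence, with the integrand of (13) itself as the bound. Every other step in Appendices A and B is unchanged. ∎
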